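# Pushing folds outward: a direct proof that every surface-link has a plat form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasuda proved that every surface-link in $\mathbb R^4$, orientable or not, is isotopic to the plat closure of a braided surface. We give a short proof that uses no theorem about knots, links or braid groups. A classical link is made into a plat by pulling its maxima and minima outward. We do the same to the fold curves of a planar projection of the surface.

## 1. Introduction

A *surface-link* is a closed surface smoothly embedded in $\mathbb R^4=\mathbb C\times\mathbb C$. It may be disconnected or non-orientable. (Locally flat PL surfaces are covered by smoothing.)

Let $\pi(w,u)=u$, and let $D$ be the closed unit disc in the $u$-plane. For $u\in\partial D$, let $H_u$ be the half-space $\mathbb C\times\{\rho u:\rho\ge1\}$. A *wicket* is a semicircle in some $H_u$ that meets $\partial H_u$ orthogonally at its endpoints. A surface-link $F$ is in *plat form* if:

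* **(P1)** $\pi$ restricts to a simple branched covering from $S=F\cap\pi^{-1}(D)$ to $D$;
* **(P2)** each $F\cap H_u$ is a union of disjoint wickets, varying continuously with $u\in\partial D$.

In the language of [Y1], $S$ is an adequate braided surface and $F$ is its plat closure. The definition there also normalizes the size of the fibres and the wickets over a base point. We arrange this at the end.

**Theorem** (Yasuda [Y1, Theorem 1.1]). *Every surface-link is ambient isotopic to one in plat form.*

**The known proof.** Yasuda's argument rests on three groups of results:

1. the banded-unlink normal form and the uniqueness of trivial disc systems [KSS];
2. Birman's stable equivalence theorem for plats [B], extended from knots to links by a generalized stabilization;
3. the identification of Hilden's subgroup [H] with the group of loops of wickets [BH].

He assembles a braided surface from seven pieces and then identifies its plat closure with the given surface. Later papers quote the theorem [NY2, Y2] or adapt this argument [NY1]. I know of no other proof. (The separate result in [Y1] on *genuine* plat forms of orientable surfaces is deduced there from the Viro–Kamada theorem, and is not our subject.)

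**What is new.** The proof below uses none of 1–3. It isotopes the given surface directly. Beyond basic topology (Morse functions, transversality, isotopy extension, bundles over a disc), it needs only the following classical fact.

**Whitney's theorem** ([W]; [GG, Ch. VI, §2]). *Every smooth map from a closed surface to the plane can be $C^\infty$-approximated by one whose only singularities are folds and cusps, with local forms $(x,y^2)$ and $(x,y^3-3xy)$.*

The idea is to attach to the fold curves a collar reaching out to $\partial D$, and to push the folds along it. The collar may hit the surface, or itself, at finitely many points. We cut these points out by slits with *disjoint projections*. After the push, the rest of the surface is an ordinary covering over each slit. Closing a slit then amounts to extending a section of a bundle from a boundary arc to a disc. This observation replaces Birman's theorem.

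Two ingredients are familiar. Turning saddles into branch points is standard for braided surfaces [R, K, Y1], and the slits are a form of piping [RS].

**Conventions.** We write $f=\pi|_F$ and $t=\operatorname{Re}f$. A *branch point* has local form $\zeta\mapsto\zeta^2$. A *vertical line* is a line $\operatorname{Re}u=\text{const}$ in the $u$-plane. Corners are rounded as usual. If an embedded 3-manifold $W\cong U\times[0,1]$ meets a surface exactly in $U=U\times\{0\}$, then replacing $U$ by the rest of $\partial W$ is an isotopy. We call it *pushing across $W$*.

## 2. Preparing the projection

**Lemma 1.** *Every $p\in F$ has a neighbourhood $V$, and an open round disc $O\supset f(V)$, with the following property. Any smooth change of $f$ that is compactly supported in $V$ and keeps $f(V)\subset O$ is realized by an isotopy of $F$.*

*Proof.* Choose a real-linear map $L$ such that $w'=w+Lu$ is injective on $T_pF$. In the coordinates $(w',u)$, a suitable small box $V'\times O$ about $p$ meets $F$ exactly in the graph $V$ of a function $V'\to O$. Interpolate linearly between the old function and the new one. ∎

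**Lemma 2.** *After an isotopy of $F$:*

* **(a)** *the singularities of $f$ are folds, along a closed 1-manifold $C$, and finitely many branch points with distinct images;*
* **(b)** *every critical point of $t$ lying on $C$ is a nondegenerate local maximum or minimum of $t$.*

*Proof.* Perturb $F$ so that $t$ is Morse with distinct critical values. Near a saddle $p$, choose a chart $\zeta$ with $t=t(p)+\operatorname{Re}\zeta^2$. By Lemma 1 we may change $\operatorname{Im}f$ so that $f=f(p)+\zeta^2$ near $p$. Every saddle is now a branch point.

Apply Whitney's theorem, cutting off the perturbation in small annuli around the saddles, where $f$ is an immersion. All other singularities become folds and cusps, and $t$ remains Morse with the same saddles. Thus (b) holds at the fold points. A cusp is not an extremum of $t$, because $f$ is open at a cusp. So $dt\ne0$ there.

It remains to remove the cusps. In the local form of a cusp, $f$ has three sheets over the interior of the horn $K=\{Y^2\le4X^3\}$ and one sheet outside $K$. Let $B$ be a small square $|X|,|Y|\le\eta$. Its preimage in the chart is a disc $\Delta$, and the horn leaves $B$ through the side $X=\eta$.

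Since $dt\neq0$ at the cusp, $\operatorname{Re}u$ has nonzero derivative along both edges of the horn. Say it increases away from the tip; the other case is symmetric. Round off the tip of $K\cap B$ to get a region $K'$ on whose curved edge $\operatorname{Re}u$ has just one critical point, a nondegenerate minimum.

Glue two copies of $K'$ along their curved edges, obtaining a disc. Choose an arc in $K'$, missing the curved edge, from an interior point that is not already a branch value to the side $X=\eta$. Cut both $B$ and one copy of $K'$ along this arc, and reglue them crosswise. The result $\Delta'$ consists of two discs joined along a boundary arc, so it is a disc. The natural map $\Delta'\to B$ has one fold arc, one branch point and no other singularity, and it satisfies (b).

Over a collar of $\partial B$, the maps $\Delta\to B$ and $\Delta'\to B$ agree up to a diffeomorphism of their sources. Indeed, each has one sheet along three sides of $B$, and makes the same zigzag across the horn along the fourth. After shrinking the collar, extend this diffeomorphism over the discs. Lemma 1 now lets us replace the first map by the second. Do this at each cusp. ∎

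## 3. A collar in the plane

Rescale so that $f(F)\subset\operatorname{int}D$. Parametrize the immersed curves $\gamma=f|_C$ by arclength $s$. Choose the direction so that the normal $-i\gamma'(s)=e^{i\alpha(s)}$ points away from the side onto which $f$ folds.

A point with $\alpha\in\pi\mathbb Z$ is a critical point of $t$. By (b), it is either a maximum, with $e^{i\alpha}=1$, or a minimum, with $e^{i\alpha}=-1$. Since $(\operatorname{Re}\gamma)''=-\alpha'\cos\alpha$, we get $\alpha'>0$ in both cases. By compactness there is $\delta\in(0,\pi/2)$ such that $\alpha'>0$ wherever $\alpha$ is within $\delta$ of $\pi\mathbb Z$.

Choose a smooth nondecreasing $\psi:\mathbb R\to\mathbb R$ with
$$\psi(0)=0,\qquad \psi(\theta+\pi)=\psi(\theta)+\pi,\qquad \psi=\pi/2\ \text{ on }[\delta,\pi-\delta].$$
Then $|\psi(\theta)-\theta|<\pi/2$ for all $\theta$. Define
$$P(s,r)=\gamma(s)+r\,e^{i\psi(\alpha(s))},\qquad M=\{(s,r)\in C\times[0,\infty):P(s,r)\in D\}.$$
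For $r\geq0$, and also for slightly negative $r$,
$$\det(P_r,P_s)=\cos(\psi(\alpha)-\alpha)+r\,\psi'(\alpha)\,\alpha'>0,$$
so $P$ is a local diffeomorphism. Each ray $r\mapsto P(s,r)$ leaves $D$ once, transversally. Hence $M$ is a union of annuli, with inner boundary $C$ and outer boundary $\partial_+M=M\cap P^{-1}(\partial D)$.

**Lemma 3.** *Let $z\in\operatorname{int}M$, and suppose the vertical line through $P(z)$ is not tangent to $\gamma$. Then $z$ is joined to $\partial_+M$ by an arc in $M\setminus C$ that $P$ embeds in this line.*

*Proof.* The component through $z$ of the level set of $\operatorname{Re}P$ is a compact 1-manifold that $P$ immerses in a line. It is therefore an arc, embedded by $P$, with its ends on $\partial M$.

Suppose both ends lie on $C$. Then the arc cuts a disc off $M$. Since $\operatorname{Re}P$ has no critical points and is constant on the arc, its maximum or minimum on this disc is attained at a point $s\in C$ off the arc. Say it is the maximum. Then $s$ is a local maximum of $\operatorname{Re}\gamma$, so $e^{i\alpha(s)}=1$ and $P(s,r)=\gamma(s)+r$. Thus $\operatorname{Re}P$ increases into the disc, a contradiction. The case of a minimum is symmetric. ∎

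## 4. Proof of the theorem

### Step 1. Lift the collar to $\mathbb R^4$

Near $C$ we can write $f=P(s,r)$, where $s$ and $r$ are smooth functions on $F$. Because $f$ folds along $C$, the function $r\le0$ vanishes there to exactly second order. So $F$ has coordinates $(s,x)$ near $C$ with $f=P(s,-x^2)$.

The other coordinate of the embedding is $w=a(s)+x\,b(s)+O(x^2)$. Here $b\ne0$, since $f_x=0$ on $C$. Cutting off the error term near $C$ is a $C^1$-small change, and hence an isotopy. We may therefore assume that near $C$
$$F=\{(a(s)+x\,b(s),\ P(s,-x^2))\}.$$
Along a one-sided component of $C$, both $x$ and $b$ change sign after one circuit. So $x$ is a coordinate in a possibly twisted line bundle, and $x\,b(s)$ is always well defined. No orientability is needed.

Extend $a$ to a function $a(s,r)$, independent of $r$ near $r=0$, and put
$$\Phi(s,r,x)=(a(s,r)+x\,b(s),\ P(s,r)).$$
This is an immersion of a 3-manifold. It embeds a neighbourhood of $C$, in which $F$ is the surface $r=-x^2$. Regard $M$ as lying in $\{x=0\}$. Then $\Phi$ embeds a thin collar of $C$ in $M$, and this collar meets $F$ only in $C$.

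### Step 2. Cut slits

The surface $\Phi(M)$ is locally a graph over the $u$-plane, so we can put it in general position by perturbing $a$ away from $C$. Apart from its attachment along $C$, it then meets $F$ and itself in finitely many transverse double points, all interior to $M$. We may also assume that these points project to distinct vertical lines, none of which is tangent to $\gamma$ or contains a branch value.

For each double point, choose one preimage $z_j\in M$. Let the *slit* $Q_j$ be a thin closed neighbourhood of the arc from $z_j$ given by Lemma 3. It is a disc bounded by an arc of $\partial_+M$ and a properly embedded arc $J_j$. If the slits are thin enough, then

> **(∗)** $P$ embeds each $Q_j$, and the discs $P(Q_j)$ are pairwise disjoint and contain no branch values.

The closure $M_0$ of $M\setminus\bigcup Q_j$ is still a collar on $C$. It is embedded by $\Phi$ and meets $F$ only in $C$.

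### Step 3. Push the folds along the slit collar

Fix a small $\varepsilon>0$. For $z\in M$, define the *cell* $\sigma(z)$ to be the straight segment $\{\Phi(z,x):|x|\le\varepsilon\}$ in the fibre over $P(z)$. When $z\in\partial_+M$, enlarge $\sigma(z)$ to the half-disc bounded by this segment and the wicket with the same endpoints. Put
$$W=\Phi\{-x^2\le r\le0,\ |x|\le\varepsilon\}\ \cup\bigcup_{z\in M_0}\sigma(z),\qquad U=\Phi\{r=-x^2,\ |x|\le\varepsilon\}.$$

The immersion $\Phi$ is injective on the compact set $M_0$, so it embeds a neighbourhood of $M_0$. The part of $F$ away from $C$ has positive distance from $\Phi(M_0)$. The half-discs miss $F$, and those standing on disjoint segments are disjoint. So for small $\varepsilon$, the set $W$ is an embedded copy of $U\times[0,1]$ with $W\cap F=U$.

Push $F$ across $W$. The resulting surface $F_0$ consists of:

* the closure of $F\setminus U$;
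* the sheets $x=\pm\varepsilon$ over $M_0$, continued back to $r=-\varepsilon^2$;
* a wicket for each point of $M_0\cap\partial_+M$;
* for each slit, a disc $\bigcup_{z\in J_j}\sigma(z)$, which we call its *wall*.

Let $\Sigma$ be the abstract compact surface formed from the first two items, but with the sheets taken over all of $M$. The maps $f$ and $P$ define a projection $\Sigma\to D$, and the preimage of $\partial D$ is $\partial\Sigma$. Away from the branch points of $f$, this projection is a local homeomorphism. This includes the seam $r=-\varepsilon^2$, where the old and new sheets project to opposite sides. Therefore **$\Sigma\to D$ is a simple branched covering**.

### Step 4. Close the slits

Fix a slit $Q=Q_j$, write $J=J_j$, and identify $Q$ with $P(Q)$. By (∗), the covering $\Sigma\to D$ is trivial over $Q$. Two of its sheets are the missing sheets of this slit. Again by (∗), all the others are present in $F_0$. They are disjoint graphs of continuous functions $h_1,\dots,h_k:Q\to\mathbb C$.

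Let $T$ be the union of these graphs and the wickets attached to them. It is compact and disjoint from the wall of $Q$. Together, $T$ and the wall make up all of $F_0$ that lies over $Q$ or in the half-spaces $H_u$ with $u\in Q\cap\partial D$.

The complement of the graphs in $\mathbb C\times Q$ is a bundle over $Q$ whose fibre is a $k$-punctured plane (cf. [FN]). It is trivial because $Q$ is a disc. Near $J$ the cells $\sigma(z)$ miss $T$, so there $a$ is a section of this bundle. **Since $Q$ retracts onto $J$, the section $a|_J$ extends over $Q$.** Choose an extension $\tilde a$ that is smooth and equals $a$ near $J$. Its graph has positive distance from $T$.

For $z\in Q$, translate $\sigma(z)$ so that the midpoint of its segment is $(\tilde a(z),P(z))$. Then shrink it about this point by a smooth factor $\lambda(z)\in(0,1]$. Take $\lambda=1$ near $J$, and take $\lambda$ very small outside a neighbourhood of $J$ on which $\tilde a=a$ and the old cells miss $T$. Inside that neighbourhood, the new cells miss $T$ because they lie in the old ones. Outside it, they miss $T$ because they are small.

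The new cells lie in distinct fibres or half-spaces. Their union is thus a 3-ball, and it meets $F_0$ exactly in the wall, which is a disc in its boundary. Push across this ball. The wall is replaced by the two missing sheets over $Q$ and their wickets.

By (∗), the balls for different slits are disjoint, so we can close all the slits. The part of the resulting surface over $D$ is a copy of $\Sigma$, with the same projection. Its creases lie in graphs over the $u$-plane and can be smoothed within the fibres. The part in each $H_u$ is a union of disjoint wickets, varying continuously with $u$. This proves (P1) and (P2).

### Normalization

In [Y1] the fibre is a square $D_1$, and the wickets over a base point $u_0\in\partial D$ must stand on a standard row of disjoint segments. The base is also drawn as a square, which we identify with $D$.

Shrink and translate the fibres, and the wickets with them, to fit inside $D_1$. Rotate the base so that $u_0$ lies in no $P(Q_j)$. The wickets over $u_0$ then stand on disjoint segments. Move these segments to the standard ones by shrinking, transporting and stretching them, keeping them disjoint. This path of wicket configurations extends to a free homotopy of the loop of configurations over $\partial D$. By isotopy extension, the motion of the endpoints extends to a fibre-preserving isotopy of $D_1\times D$. Moving $S$ by this isotopy, and the wickets by the homotopy, preserves (P1) and (P2). The result is a plat form exactly as defined in [Y1]. ∎

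## References

[B] J. S. Birman, *On the stable equivalence of plat representations of knots and links*, Canad. J. Math. 28 (1976), 264–290.

[BH] T. Brendle and A. Hatcher, *Configuration spaces of rings and wickets*, Comment. Math. Helv. 88 (2013), 131–162.

[FN] E. Fadell and L. Neuwirth, *Configuration spaces*, Math. Scand. 10 (1962), 111–118.

[GG] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

[H] H. M. Hilden, *Generators for two groups related to the braid group*, Pacific J. Math. 59 (1975), 475–486.

[K] S. Kamada, *Braid and Knot Theory in Dimension Four*, Amer. Math. Soc., 2002.

[KSS] A. Kawauchi, T. Shibuya and S. Suzuki, *Descriptions on surfaces in four-space, I: Normal forms*, Math. Sem. Notes Kobe Univ. 10 (1982), 75–125.

[NY1] I. Nakamura and J. Yasuda, *Surfaces in the 4-ball constructed using generators of knits and their graphical description*, arXiv:2306.10479.

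[NY2] I. Nakamura and J. Yasuda, *Closure of knitted surfaces and surface-links*, arXiv:2412.19432.

[R] L. Rudolph, *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. 58 (1983), 1–37.

[RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[W] H. Whitney, *On singularities of mappings of Euclidean spaces. I*, Ann. of Math. 62 (1955), 374–410.

[Y1] J. Yasuda, *A plat form presentation for surface-links*, arXiv:2105.08634.

[Y2] J. Yasuda, *Characterizations of knot groups and knot symmetric quandles of surface-links*, arXiv:2412.20081.
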